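# A short proof of the variance formula for critical values of random spherical harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cammarota, Marinucci and Wigman proved that the number of critical points (or extrema, or saddles) of a random spherical harmonic of degree $\ell$ with value in an interval $I$ has variance $\ell^3\nu(I)+O(\ell^{5/2})$, uniformly in $I$. We give a short proof. The correlation matrix of the normalised 2-jets at two points is a $5\times5$ corner of an irreducible representation of $SO(3)$, so Schur orthogonality evaluates the main term of the Kac–Rice integral exactly. Only crude upper bounds are needed for the rest.

## 1. Introduction

Let $\ell\ge2$, $\lambda=\ell(\ell+1)$ and $n=2\ell+1$. Let $\mathcal H$ be the $n$-dimensional space of real homogeneous harmonic polynomials of degree $\ell$ on $\mathbb R^3$, with inner product $\langle h,h'\rangle=\frac n{4\pi}\int_{S^2}hh'$. The random spherical harmonic $f$ is a standard Gaussian vector in $\mathcal H$. Thus
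$$\mathbb E f(x)f(y)=P_\ell(x\cdot y)\qquad(x,y\in S^2),$$
where $P_\ell$ is the Legendre polynomial.

Let $N^c_I$ count the critical points of $f|_{S^2}$ with value in $I$. Let $N_I^e$ and $N_I^s$ count those with positive and negative Hessian determinant. With $\varphi(t)=e^{-t^2/2}/\sqrt{2\pi}$, put
$$p^s(t)=\tfrac12\varphi(t)(1-3t^2)e^{-t^2},\qquad p^e(t)=p^s(t)-\tfrac12\varphi(t)(t^4-4t^2+1),\qquad p^c=p^e+p^s .$$
These are the functions $p_3^a$ of [CMW].

**Theorem 1.** *For all $\ell\ge2$, $a\in\{c,e,s\}$ and Borel sets $I\subseteq\mathbb R$,*
$$\operatorname{Var}N^a_I=\ell^3\Big(\int_Ip^a(t)\,dt\Big)^2+O(\ell^{5/2}),$$
*with an absolute implied constant.*

### Previous work

Theorem 1 is the main theorem of [CMW], where it is stated for intervals. That proof computes a $10\times10$ covariance matrix and expands the two-point function in eight entries of a conditional covariance matrix. It integrates the terms using oscillatory asymptotics for four derivatives of $P_\ell$. Near the diagonal it uses a computer-assisted expansion of a determinant to order 26.

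Cammarota and Wigman [CW] continued the same expansion and found the next term, of order $\ell^2\log\ell$. Cammarota and Marinucci [CM] computed the second Wiener chaos of $N_I^c$ and found it proportional to $\|f\|^2-n$. They used the variance from [CMW] to show that it dominates.

Structural results on the second chaos have since been obtained by Gass [G] for Euclidean fields, and in [GMPPS] for waves of fixed norm. I know of no proof of Theorem 1 that avoids the computations of [CMW].

### What is new

The contribution is the proof. We write the Kac–Rice integrand as a smooth function of a single correlation matrix $R(g)$, and integrate over $g\in SO(3)$ instead of over the distance between two points. Schur orthogonality then integrates the quadratic Taylor polynomial in one line, and shows why the leading constant is a square.

No entry of the two-point correlation matrix has to be evaluated. The proof uses no Legendre or Bessel asymptotics, oscillatory integrals, chaos expansion or computer algebra.

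The following ideas are borrowed.

- Separating close from distant pairs and Taylor expanding for the latter is the plan of [CMW], whose partition argument follows [RW].
- The divided-difference argument in Lemma 3 is standard; see [AL, GS].
- The relation between derivatives of spherical harmonics and Wigner matrices is familiar from the theory of spin fields [MP, Ch. 12].

Sections 2–4 prove Theorem 1. Section 5 is optional. It obtains the optimal error $O(\ell^2\log\ell)$ and a quantitative form of the result of [CM].

### Standard facts used

**Kac–Rice formula** [AW, Theorems 6.2 and 6.4, Proposition 6.5]. Let $(X,Y)$ be a smooth Gaussian field on an open set $\Omega\subseteq\mathbb R^d$, with values in $\mathbb R^d\times\mathbb R^m$. Suppose that each $X(x)$ has a density $\rho_x$. Then, for Borel $\Phi\ge0$,
$$\mathbb E\sum_{x:\,X(x)=0}\Phi(x,Y(x))=\int_\Omega\mathbb E\big[\,|\det X'(x)|\,\Phi(x,Y(x))\ \big|\ X(x)=0\big]\,\rho_x(0)\,dx .$$
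The Borel case follows from the continuous case, since both sides integrate $\Phi$ against locally finite measures. The formula is local, so it applies to vector fields on $S^2$ and $S^2\times S^2$. There the integrand may be evaluated in any orthonormal frames.

**Schur orthogonality** [MP, Ch. 2–3]. Let $G=SO(3)$, with Haar probability measure $dg$. The representation $U_gh=h\circ g^{-1}$ on $\mathcal H\otimes\mathbb C$ is irreducible and nontrivial. Hence, for orthonormal $h_i\in\mathcal H$, the functions $R_{ij}(g)=\langle h_i,U_gh_j\rangle$ satisfy
$$\int_GR_{ij}\,dg=0,\qquad\int_GR_{ij}R_{kl}\,dg=\frac{\delta_{ik}\delta_{jl}}n.\tag{1}$$

**Bernstein's inequality** [Sz, Theorem 7.3.3]. For $0<\theta<\pi$, $|P_\ell(\cos\theta)|\le\min\{1,(\ell\sin\theta)^{-1/2}\}$.

**Cauchy's estimates** [ABR, Ch. 2]. If a harmonic function is bounded by $M$ on a ball of radius $r$ in $\mathbb R^d$, its derivatives of order $k$ at the centre are bounded by $C_{d,k}Mr^{-k}$.

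Below, $C$ and all implied constants are absolute unless a dependence is indicated. For matrices, $\|\cdot\|$ is the operator norm.

## 2. The jet and its correlation matrix

Let $\chi(u)=(u,\sqrt{1-|u|^2})$, for $u$ in the unit disc of $\mathbb R^2$, be the chart at the north pole $o$. Write $f_i,f_{ij}$ for the derivatives of $f\circ\chi$ at $0$. The metric in this chart is $\delta_{ij}+O(|u|^2)$, so $f_{11}+f_{22}=-\lambda f(o)$. The 2-jet of $f$ at $o$ is therefore described by the five variables
$$f_1,\quad f_2,\qquad f(o),\qquad\tfrac12(f_{11}-f_{22}),\quad f_{12}.$$

A rotation about $o$ through an angle $\alpha$ preserves the law of $f$. It fixes $f(o)$, rotates the first pair through $\alpha$, and rotates the last pair through $2\alpha$. So the five variables are uncorrelated, with equal variances within each pair.

Since $P_\ell'(1)=\lambda/2$ and $P_\ell''(1)=\lambda(\lambda-2)/8$, the covariance along a great circle is
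$$P_\ell(\cos\theta)=1-\frac\lambda2\,\frac{\theta^2}{2!}+\frac{\lambda(3\lambda-2)}8\,\frac{\theta^4}{4!}-\cdots .$$
Thus $\operatorname{Var}f_1=\lambda/2$ and $\operatorname{Var}f_{11}=\lambda(3\lambda-2)/8$. Each variable in the last pair has variance $\operatorname{Var}f_{11}-\lambda^2/4=\lambda(\lambda-2)/8$.

Dividing the five variables by their standard deviations gives a standard Gaussian vector $Z=Z(f)\in\mathbb R^5$, with
$$(f_1,f_2)=\sqrt{\lambda/2}\,(Z_1,Z_2),\qquad f(o)=Z_3,\qquad\det(f_{ij})=\frac{\lambda^2}4D(Z),\tag{2}$$
where
$$D(z)=z_3^2-\kappa\,\frac{z_4^2+z_5^2}2,\qquad\kappa=1-\frac2\lambda .$$
For $g\in G$, the vector $Z(f\circ g)$ is the normalised jet of $f$ at the point $go$. Define
$$R(g)=\mathbb E\big[Z(f)\,Z(f\circ g)^{\mathsf T}\big].$$

**The key observation.** Each $Z_i$ is linear in $f$, say $Z_i(f)=\langle f,h_i\rangle$. The vectors $h_1,\dots,h_5\in\mathcal H$ are orthonormal because $Z$ is standard. Also $Z_j(f\circ g)=\langle f,U_gh_j\rangle$. Hence $R_{ij}(g)=\langle h_i,U_gh_j\rangle$, and *the entries of $R$ satisfy* (1).

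Apart from this, we need only an upper bound on $R$. Let $F(u)=f(\chi(u/\ell))$ for $|u|\le1$.

**Lemma 2.** *(i) $\|R(g)\|\le C(1+\ell\,|o\times go|)^{-1/2}$.*

*(ii) The partial derivatives of $F$ of order at most $3$ have variance at most $C$.*

*Proof.* The function
$$\Gamma(x,y)=\mathbb Ef(x)f(y)=|x|^\ell|y|^\ell P_\ell(\hat x\cdot\hat y),\qquad\hat x=x/|x|,$$
is harmonic on $\mathbb R^3\times\mathbb R^3$. Fix $x,y\in S^2$. If $(x',y')$ is within $1/\ell$ of $(x,y)$, then
$$|x'|^\ell|y'|^\ell\le e^2,\qquad \ell|\hat x'\times\hat y'|\ge\ell|x\times y|-4.$$
By Bernstein's inequality, $|\Gamma|\le C(1+\ell|x\times y|)^{-1/2}$ on this ball. Cauchy's estimates now give, for derivatives in $\mathbb R^3$ of orders $|\alpha|,|\beta|\le3$,
$$\big|\mathbb E\big[\ell^{-|\alpha|}\partial^\alpha f(x)\cdot\ell^{-|\beta|}\partial^\beta f(y)\big]\big|\le C(1+\ell|x\times y|)^{-1/2}.$$
By the chain rule, each $Z_j(f\circ g)$ is a linear combination, with bounded coefficients, of these scaled derivatives at $go$. The same holds for the derivatives of $F$ in (ii), at the point $\chi(u/\ell)$. Both claims follow. ∎

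## 3. Close pairs

**Lemma 3.** *For each $L\ge1$, the expected number of ordered pairs $(x,y)$ of critical points with $\ell|x\times y|\le L$, including those with $y=\pm x$, is $O_L(\ell^2)$.*

*Proof.* Let $M$ count the critical points of $F$ in the disc $|u|<\delta$, where $\delta\in(0,1)$ is an absolute constant chosen below. We first show that $\mathbb EM^2\le C$.

For distinct $u,v$ in the disc, put $r=|v-u|$, $w=(v-u)/r$ and
$$Q=\frac{\nabla F(v)-\nabla F(u)}r=\int_0^1\nabla^2F\big(u+t(v-u)\big)\,w\,dt .$$
By Lemma 2(ii), $\nabla F$ and $\nabla^2F$ are $C$-Lipschitz as maps into $L^2(\mathbb P)$. Hence
$$\big\|(\nabla F(u),Q)-(\nabla F(0),\nabla^2F(0)w)\big\|_{L^2}\le C\delta,\tag{3}$$
$$\|\nabla^2F(u)w-Q\|_{L^2}+\|\nabla^2F(v)w-Q\|_{L^2}\le Cr.\tag{4}$$

The covariance matrix of $(\nabla F(0),\nabla^2F(0)w)$ is at least $\frac18\mathrm{Id}$. Indeed, by rotation invariance we may take $w=(1,0)$. The coordinates $f_1/\ell$, $f_2/\ell$, $f_{11}/\ell^2$, $f_{12}/\ell^2$ are then independent, with variances at least $\frac18$.

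By (3), we can fix $\delta$ so that $(\nabla F(u),Q)$ has covariance at least $\frac1{16}\mathrm{Id}$. Since $\nabla F(v)=\nabla F(u)+rQ$, the vector $(\nabla F(u),\nabla F(v))$ has a density bounded by $Cr^{-2}$.

Condition on this vector being zero. Then $Q=0$, the field remains centred Gaussian, and no variance increases. By (4), the vectors $\nabla^2F(u)w$ and $\nabla^2F(v)w$ have conditional $L^4$ norm $O(r)$. The vectors $\nabla^2F(u)w^\perp$ and $\nabla^2F(v)w^\perp$ have conditional $L^4$ norm $O(1)$. Since $|\det A|\le|Aw|\,|Aw^\perp|$, Hölder's inequality gives
$$\mathbb E\big[\,|\det\nabla^2F(u)\,\det\nabla^2F(v)|\ \big|\ \nabla F(u)=\nabla F(v)=0\big]\le Cr^2 .$$
So the Kac–Rice integrand for the field $(\nabla F(u),\nabla F(v))$ on $\{u\ne v\}$ is bounded. Therefore $\mathbb EM(M-1)\le C$, and $\mathbb EM^2\le1+2\,\mathbb EM(M-1)\le C$.

Now cover $S^2$ by the $O(\ell^2)$ open caps of radius $\delta/\ell$ centred at a maximal $\delta/\ell$-separated set. By isotropy, the number $M_i$ of critical points in the $i$th cap satisfies $\mathbb EM_i^2\le C$.

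If $\ell|x\times y|\le L$, then $y$ or $-y$ is within distance $2L/\ell$ of $x$. The critical set is symmetric under $y\mapsto-y$. So the number of pairs in the lemma is at most $2\sum M_iM_j$, summed over the $O_L(\ell^2)$ ordered pairs of caps within distance $2L/\ell$ of each other. Each term has expectation $O(1)$ by Cauchy–Schwarz. ∎

## 4. Proof of Theorem 1

Write $N=N_I^a$. Let $\omega(x)$ be $|x|$, $\max(x,0)$ or $\max(-x,0)$, for $a=c,e,s$ respectively. Define a measure $\mu$ on $\mathbb R^5$ by
$$\mu(\psi)=2\pi\int_{I\times\mathbb R^2}\omega(D(z))\,\psi(z)\,dz_3\,dz_4\,dz_5,\qquad z=(0,0,z_3,z_4,z_5).$$
Since $\omega(D(z))\le|z|^2$, we have $\mu(e^{-|z|^2/4})\le C$. This bound makes every estimate below uniform in $I$ and $a$.

Let $\gamma$ be the standard Gaussian density on $\mathbb R^5$. For a $5\times5$ matrix $R$ with $\|R\|\le\frac12$, let $\gamma_R(z,z')$ be the centred Gaussian density with covariance $\begin{pmatrix}\mathrm{Id}&R\\R^{\mathsf T}&\mathrm{Id}\end{pmatrix}$. Set
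$$K(R)=(\mu\otimes\mu)(\gamma_R).$$

**Step 1: Kac–Rice.** Let $X$ be the spherical gradient of $f$ divided by $\sqrt{\lambda/2}$. By (2), its value at $o$ is $(Z_1,Z_2)$ and its Jacobian determinant there is $\frac\lambda2D(Z)$. The sphere has area $4\pi$, so
$$\mathbb EN=\lambda\,\mu(\gamma).\tag{5}$$

By Lemma 2(i), there is an absolute $L\ge1$ such that $\|R(g)\|\le\frac12$ on
$$G'=\{g\in G:\ \ell|o\times go|>L\}.$$
Hence Kac–Rice applies to $(X(x),X(y))$ on $\{\ell|x\times y|>L\}$. Its integrand is invariant under simultaneous rotation of $x$ and $y$. At $(o,go)$ it equals $(\lambda/4\pi)^2K(R(g))$. The point $go$ is uniformly distributed under $dg$, and Lemma 3 bounds the remaining pairs. Therefore
$$\mathbb EN^2=\lambda^2\int_{G'}K(R(g))\,dg+O(\ell^2).\tag{6}$$

**Step 2: Taylor expansion.** For $\|R\|\le\frac12$, the covariance of $\gamma_R$ has eigenvalues in $[\frac12,\frac32]$. So $\gamma_R$ and its $R$-derivatives of order at most $4$ are bounded by $Ce^{-(|z|^2+|z'|^2)/4}$. The corresponding derivatives of $K$ are therefore bounded by $C$.

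The Fourier transform of $\gamma_R$ is $\exp(-\frac12|\xi|^2-\frac12|\eta|^2-\xi^{\mathsf T}R\eta)$. Differentiating it gives Plackett's identity [P],
$$\frac{\partial\gamma_R}{\partial R_{ij}}=\frac{\partial^2\gamma_R}{\partial z_i\,\partial z'_j}.$$
Also $\gamma_0(z,z')=\gamma(z)\gamma(z')$. Put $\mu_i=\mu(\partial_i\gamma)$ and $\mu_{ik}=\mu(\partial_i\partial_k\gamma)$. Taylor's theorem gives $K(R)=T(R)+O(\|R\|^3)$, where
$$T(R)=\mu(\gamma)^2+\sum_{i,j}\mu_i\mu_jR_{ij}+\frac12\sum_{i,j,k,l}\mu_{ik}\mu_{jl}R_{ij}R_{kl}.$$

The function $T(R(g))$ is $O(1)$ on all of $G$, and $G\setminus G'$ has measure $O(\ell^{-2})$. By Lemma 2(i),
$$\int_G\|R(g)\|^3dg\le C\int_0^\pi(\ell\sin\theta)^{-3/2}\sin\theta\,d\theta=O(\ell^{-3/2}).$$
Thus (6) becomes
$$\mathbb EN^2=\lambda^2\int_GT(R(g))\,dg+O(\ell^{5/2}).$$

**Step 3: Schur orthogonality.** By (1),
$$\int_GT(R(g))\,dg=\mu(\gamma)^2+\frac1{2n}\sum_{i,j}\mu_{ii}\mu_{jj}=\mu(\gamma)^2+\frac{\mu(\Delta\gamma)^2}{2n},$$
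where $\Delta$ is the Laplacian on $\mathbb R^5$. Subtracting the square of (5) from $\mathbb EN^2$, we obtain
$$\operatorname{Var}N=\frac{\lambda^2}{2n}\,\mu(\Delta\gamma)^2+O(\ell^{5/2}).\tag{7}$$

**Step 4: The constant.** We have $\Delta\gamma=(|z|^2-5)\gamma$. In the variables $t=z_3$ and $v=(z_4^2+z_5^2)/2$,
$$\mu(\Delta\gamma)=\int_I\varphi(t)\int_0^\infty\omega(t^2-\kappa v)\,(t^2+2v-5)\,e^{-v}\,dv\,dt .$$
Since $\omega$ is 1-Lipschitz, replacing $\kappa$ by $1$ changes this by $O(\ell^{-2})$. For saddles, the substitution $v=t^2+r$ then turns the inner integral into
$$e^{-t^2}\int_0^\infty r\,(3t^2+2r-5)\,e^{-r}dr=(3t^2-1)e^{-t^2}.$$
For extrema, the identity $\max(x,0)=\max(-x,0)+x$ adds the term
$$\int_0^\infty(t^2-v)(t^2+2v-5)\,e^{-v}dv=t^4-4t^2+1 .$$
The case $a=c$ is the sum of the other two. So in all three cases
$$\mu(\Delta\gamma)=-2\int_Ip^a(t)\,dt+O(\ell^{-2}).\tag{8}$$
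Since $2\lambda^2/n=\ell^3+O(\ell^2)$, equations (7) and (8) prove Theorem 1. ∎

## 5. Two complements

One more Taylor term gives the error of order $\ell^2\log\ell$ found in [CW]. This order is optimal, because $\operatorname{Var}N^c_{\mathbb R}\sim\ell^2\log\ell/(27\pi^2)$ by [CW].

**Proposition 4.** *The error term in (7), and hence in Theorem 1, is $O(\ell^2\log\ell)$.*

*Proof.* Expand $K$ to third order in Step 2. By Lemma 2(i), $\int_G\|R\|^4dg=O(\ell^{-2}\log\ell)$. The new cubic term is $\frac16\langle\tau,U_g^{\otimes3}\tau\rangle$, where
$$\tau=\sum_{i,j,k}\mu(\partial_i\partial_j\partial_k\gamma)\,h_i\otimes h_j\otimes h_k$$
is a symmetric tensor of bounded norm. The integral of this term is $\frac16\|\Pi\tau\|^2$, where $\Pi=\int_GU_g^{\otimes3}dg$ is the orthogonal projection onto invariant tensors. It suffices to show that $\|\Pi\tau\|^2=O(\ell^{-2})$.

Let $Y_m$, $|m|\le\ell$, be the usual complex spherical harmonics, normalised in $\mathcal H\otimes\mathbb C$. Since $Y_m$ vanishes to order $|m|$ at $o$, the $h_i$ lie in the span of $Y_{-2},\dots,Y_2$.

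Write $[i,j,k]$ for the image under $\Pi$ of the symmetrisation of $Y_i\otimes Y_j\otimes Y_k$. Rotations about $o$ show that it vanishes unless $i+j+k=0$. So $\Pi\tau$ is a combination, with bounded coefficients, of
$$[0,0,0],\quad[1,0,-1],\quad[2,-1,-1],\quad[1,1,-2],\quad[2,0,-2].$$

The ladder operators $J_\pm Y_m=\sqrt{\lambda-m(m\pm1)}\,Y_{m\pm1}$ act on tensors by the Leibniz rule. Differentiating $\Pi U_g^{\otimes3}=\Pi$ gives $\Pi J_\pm=0$. Apply $J_+$ to the triples $(0,0,-1)$, $(1,-1,-1)$, $(1,0,-2)$, and $J_-$ to $(1,1,-1)$. This gives
$$2[1,0,-1]+[0,0,0]=0,\qquad\sqrt\kappa\,[2,-1,-1]+2[1,0,-1]=0,$$
$$\sqrt\kappa\,[2,0,-2]+[1,1,-2]+\sqrt\kappa\,[1,0,-1]=0,\qquad\sqrt\kappa\,[1,1,-2]+2[1,0,-1]=0 .$$
Since $\kappa\ge\frac23$, all five tensors are bounded multiples of $[0,0,0]$.

Finally, $\|[0,0,0]\|^2=\frac12\int_{-1}^1P_\ell^3$. This vanishes for odd $\ell$. For $\ell=2k$, the Ferrers–Adams formula [AAR, §6.8] and Stirling's formula give
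$$\frac12\int_{-1}^1P_\ell^3=\frac{(\ell!)^3}{(3\ell+1)!}\Big(\frac{(3k)!}{(k!)^3}\Big)^2=O(\ell^{-2}).\qquad∎$$

The reduction principle of [CM], proved there with error $o(\ell^3)$, now follows with a rate.

**Corollary 5.** *Let $W=(\|f\|^2-n)/\sqrt{2n}$. Uniformly in $I$ and $a$,*
$$\mathbb E\Big(N_I^a-\mathbb EN_I^a+\ell^{3/2}\,W\int_Ip^a\Big)^2=O(\ell^2\log\ell).$$

*Proof.* The variable $W$ has mean $0$ and variance $1$. Since the $h_i$ are orthonormal, $\mathbb E[\,\|f\|^2-n\mid Z\,]=|Z|^2-5$. Kac–Rice with the extra weight $\|f\|^2$ therefore gives
$$b:=\operatorname{Cov}(N,W)=\frac{\lambda\,\mu(\Delta\gamma)}{\sqrt{2n}} .$$
By Proposition 4, $\mathbb E(N-\mathbb EN-bW)^2=\operatorname{Var}N-b^2=O(\ell^2\log\ell)$. By (8), $b=-\ell^{3/2}\int_Ip^a+O(\ell^{1/2})$. ∎

The sign is opposite to the one printed in the arXiv version of [CM]. It can be checked on $I=[u,\infty)$ with $u>0$, where $\int_Ip^a<0$ and scaling $f$ up can only increase $N$.
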